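\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[title]{appendix}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Real regular finite-gap two-dimensional Schr\"odinger operators and totally real functions on dividing curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for every smooth spectral curve, which real tori of Veselov--Novikov potentials are free of singularities. Such a torus exists if and only if the quotient curve is dividing and an interpolation problem for totally real functions on it is always solvable. This completes Natanzon's classification of these tori and shows exactly when the answer depends on the moduli of the curve. We also prove, with no periodicity or genericity assumption, that a Veselov--Novikov operator is non-negative if and only if its spectral curve is an $\mathtt M$-curve and its divisor has one point on each oval that is not invariant under the holomorphic involution.
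\end{abstract}

\textbf{Keywords:} two-dimensional Schr\"odinger operator, Novikov--Veselov hierarchy, real Prym varieties, $\mathtt M$-curves, dividing curves, totally real functions.

\tableofcontents

\section{Introduction}

The finite-gap method produces solutions that are in general complex and have poles, and one has to select the spectral data for which they are real and regular. For the Kadomtsev--Petviashvili equations the selection rule, found by Dubrovin and Natanzon \cite{DN}, is topological: whether a real torus of the Jacobian misses the theta divisor can be read off from the ovals of the curve and the position of the divisor relative to them.

We study the same question for the operator
\[
H=-\Delta+u(x,y).
\]
Operators that are finite-gap at one energy level were introduced by Dubrovin, Krichever and Novikov \cite{DKN}. Veselov and Novikov \cite{VN1,VN2} showed that the magnetic field vanishes for suitable divisors on a curve $\Gamma$ with a holomorphic involution $\sigma$ having two fixed points, and expressed $u$ through the Prym theta function. The potential is real if the data are invariant under an antiholomorphic involution $\tau$. The real potentials on a given curve form finitely many tori, which are the orbits of the Novikov--Veselov hierarchy. We call a torus \textbf{regular} if all its potentials are smooth.

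Two sufficient conditions for regularity are classical. In the first, $\Gamma$ is an $\mathtt M$-curve for $\tau$, and the operators are then positive \cite{VN1,VN2}. The second is an analogue of the KP-I condition for the involution $\sigma\tau$, see \cite{Kr89,IKN}. The most general results are due to Natanzon \cite{Na88,Na89,Na99}, who related the problem to the signs of real differentials on $X=\Gamma/\sigma$. He counted the real tori and proved that:
\begin{itemize}
\item there is no regular torus unless $X$ is dividing;
\item there is at most one regular torus;
\item there is one if $X$ is an $\mathtt M$-curve, and also for suitably chosen curves of some further topological types.
\end{itemize}
This leaves the question open for general dividing $X$. The survey of Grinevich and Novikov \cite{GN} lists the classification as incomplete, and Ilina, Krichever and Nekrasov \cite{IKN} point out that the known sufficient conditions have not been proved necessary. The survey \cite{GN} also records that the description of the data of positive operators lacks a complete proof. For periodic analytic positive potentials the $\mathtt M$-property of the spectral curve is proved in \cite{IKN}, by Floquet theory.

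In this paper we give a necessary and sufficient condition for the regularity of a torus, and we characterize the data of non-negative operators.

\bigskip

Each oval of $X$ is covered either by fixed points of $\sigma\tau$ or by fixed points of $\tau$. We call it \textbf{unitary} in the first case and a \textbf{gap oval} in the second. Our results are the following.
\begin{enumerate}
\item A regular torus exists if and only if $X$ is dividing and the poles of a totally real function on $X$ can be prescribed freely under the constraint that each gap oval carries exactly one of them (Theorem~\ref{thm:1}).
\item If $X$ is dividing, is not an $\mathtt M$-curve, and has ovals of both kinds, then regular and singular behaviour both occur on open sets of curves of the same topological type. In all other cases the type decides the answer (Theorem~\ref{thm:2}).
\item For every $X$ and a generic position of the branch points, one smooth potential that is bounded from below forces its whole torus to be regular. So for generic data the criterion applies to individual potentials (Theorem~\ref{thm:3}).
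\item For all data, an individual operator is non-negative exactly when the first of the two classical conditions holds (Theorem~\ref{thm:4}).
\end{enumerate}

When $X$ is an $\mathtt M$-curve, its half is a planar domain, and the interpolation property in the first item is the theorem of Bieberbach and Grunsky \cite{Gr}. When there are no gap ovals, it is a form of the theorem of Ahlfors \cite{Ah}. The mixed case lies between these two, and there the conformal structure matters: the property holds if the gap ovals bound small holes, but not in general. We reprove the results of Natanzon that we need, so that the argument can be read on its own.

Our results have two limits. The spectral curve is smooth throughout. Also, if the $(x,y)$-plane is not dense in the torus, it could miss the theta divisor although the torus does not, and we do not classify the potentials arising in this way. Theorem~\ref{thm:4} shows that their operators are never non-negative.

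\section{Finite-gap Schr\"odinger operators, Prym varieties and real curves}

\subsection{The Veselov--Novikov construction}\label{sec:VN}

Let $\Gamma$ be a compact Riemann surface of genus $2h$, $h\ge1$, and let $\sigma$ be a holomorphic involution with exactly two fixed points $P_\pm$. Fix local parameters $1/\zeta_\pm$ at $P_\pm$ that are odd under $\sigma$. Let $\pi:\Gamma\to X=\Gamma/\sigma$ be the projection and $p_\pm=\pi(P_\pm)$. The curve $X$ has genus $h$. Put
\[
\PP=\{Z\in \mathrm{Pic}^{2h-2}(\Gamma):\ \pi_*Z=K_X\},\qquad
\Theta=\{Z\in\PP:\ Z\mbox{ is effective}\}.
\]
The linear system $|K_X+p_\pm|$ has the base point $p_\pm$. Hence $Z\in\Theta$ as soon as $Z+P_+$ or $Z+P_-$ is effective. For $Z\notin\Theta$ the class $Z+P_++P_-$ therefore contains a unique effective divisor $\mathcal D$, and $\mathcal D$ avoids $P_\pm$.

We use the following known facts. For the first two see \cite{Mu,Fay,VN1,VN2} and the expositions in \cite{Ta} and \cite[Section 4]{IKN}. We write $z=x+iy$.

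\begin{itemize}
\item[(F1)] The kernel $\Prym$ of $\pi_*:J(\Gamma)\to J(X)$ is a principally polarized abelian variety of dimension $h$, and $\pi^*:J(X)\to J(\Gamma)$ is injective. The set $\PP$ is a translate of $\Prym$. It can be identified with $\Prym$ so that $\Theta$ is the zero set of the Prym theta function $\theta$.

\item[(F2)] There are vectors $U_\pm$, tangent to the Abel image of $\Gamma$ at $P_\pm$, abelian integrals $\Omega_\pm$ and a constant $c$ with the following property. Let $\mathcal A$ be the Abel--Prym map based at $P_+$. Both $\mathcal A$ and $\Omega_\pm$ are odd under $\sigma$. Put $Z_z=Z+zU_++\bar zU_-$ and
\begin{equation}\label{eq:Psi}
\Psi_Z(z,P)=\frac{\theta(\mathcal A(P)+Z_z)}{\theta(Z_z)}\,e^{z\Omega_+(P)+\bar z\Omega_-(P)},\qquad
u_Z(z)=-2\Delta\log\theta(Z_z)+c .
\end{equation}
Then $H_Z\Psi_Z=0$, where $H_Z=-\Delta+u_Z$. If $Z,Z_z\notin\Theta$, then $\psi_Z(z,P)=\Psi_Z(z,P)/\Psi_Z(0,P)$ is the unique meromorphic function on $\Gamma\setminus\{P_\pm\}$ with poles bounded by $\mathcal D$ and with the expansions
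\begin{equation}\label{eq:exp}
e^{\zeta_+z}\big(1+O(1/\zeta_+)\big)\ \mbox{ at }P_+,\qquad e^{\zeta_-\bar z}\big(1+O(1/\zeta_-)\big)\ \mbox{ at }P_- .
\end{equation}
All these objects depend continuously on the curve and the local parameters.

\item[(F3)] For every $Z$, neither of the functions $t\mapsto\theta(Z+tU_\pm)$ vanishes identically.
\end{itemize}
Fact (F3) is the statement that no orbit of the first KP flow lies in the theta divisor of a Jacobian \cite[Proposition 8.6]{SW}, applied to the class $Z+P_+$ of degree $2h-1$. It implies that $z\mapsto\theta(Z_z)$ never vanishes identically.

\begin{lemma}\label{lem:smooth}
The function $u_Z$ extends smoothly to the whole plane if and only if $Z_z\notin\Theta$ for all $z$.
\end{lemma}
\begin{proof}
One direction is clear. Up to an additive constant, $u_Z$ is the restriction to $w=\bar z$ of the meromorphic function $-8\,\partial_z\partial_w\log\theta(Z+zU_++wU_-)$. By (F3), no branch of the zero set of $\theta(Z+zU_++wU_-)$ is parallel to a coordinate axis. So the meromorphic function has a double pole along every branch. If $u_Z$ is smooth at $z_0$, its Taylor series is a quotient of two convergent series, and therefore converges. Then no branch passes through $(z_0,\bar z_0)$.
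\end{proof}

\subsection{Real potentials and regular tori}

A \textbf{real spectral curve} is a curve as above with an antiholomorphic involution $\tau$ such that
\[
\tau\sigma=\sigma\tau,\qquad \tau P_+=P_-,\qquad \zeta_-\circ\tau=\bar\zeta_+ .
\]
The connected components of the set $\PP(\RR)$ of $\tau$-invariant classes are the \textbf{real tori}. For $Z\in\PP(\RR)$ the orbit $\{Z_z\}$ stays in one real torus, $u_Z$ is real, and $\psi_Z(z,\tau P)=\overline{\psi_Z(z,P)}$ \cite{VN1}. The real flows of the Novikov--Veselov hierarchy act transitively on each real torus.

\begin{definition}
A real torus is \textbf{regular} if it does not meet $\Theta$.
\end{definition}

By Lemma~\ref{lem:smooth}, this means that all its potentials are smooth. Equivalently, one of them stays smooth at all real times of the hierarchy.

\subsection{Ovals of the quotient curve}

We also write $\tau$ for the induced involution of $X$. Its fixed set $X(\RR)$ consists of $k\le h+1$ ovals, and $X$ is an \textbf{$\mathtt M$-curve} if $k=h+1$. The curve is \textbf{dividing} if $X\setminus X(\RR)$ is disconnected; every $\mathtt M$-curve is dividing. A dividing curve is the double of a bordered surface $R$ of genus
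\[
\gamma=(h+1-k)/2 .
\]
The orientation of $X(\RR)$ as $\partial R$ and its opposite are the two \textbf{complex orientations}. A differential is \textbf{real} if it is real along $X(\RR)$. Inequalities such as $\omega\ge0$ refer to its values on positive tangent vectors of an oriented oval.

\begin{definition}
An oval of $X$ is \textbf{unitary} if $\sigma\tau$ fixes the points above it, and a \textbf{gap oval} if $\tau$ fixes them. A gap oval is \textbf{split} if its preimage has two components, and \textbf{twisted} otherwise. Unitary and twisted ovals are called \textbf{signed}. We denote by $a$ and $b$ the numbers of unitary and gap ovals, so that $a+b=k$.
\end{definition}

\begin{lemma}\label{lem:odd}
The number of ovals of $X$ with connected preimage is odd. In particular, there is at least one signed oval.
\end{lemma}
\begin{proof}
Over the interior of the compact surface $X/\tau$, the map $\Gamma/\tau\to X/\tau$ is a double covering with one branch point. Modulo $2$, a small loop around this point is homologous to the sum of the loops parallel to the boundary circles. The monodromy along such a loop is that of $\pi$ along the corresponding oval.
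\end{proof}

\begin{remark}\label{rem:all}
For dividing $X$ there is no other restriction. Take any bordered surface $R$, any partition of its boundary circles into unitary and gap ones, and any double covering of $R$ with one interior branch point. Glue the covering surface to its mirror image, by the identity over the gap circles and by the deck transformation over the unitary ones. The result is a real spectral curve.
\end{remark}

\section{Real tori and real differentials}

In this section we index the real tori by signs and parities, and express regularity in terms of differentials on $X$. This approach and the count of the tori are due to Natanzon \cite{Na89,Na99}.

\subsection{Labels of real tori}

Every $\tau$-invariant class of even degree on $\Gamma$ contains a $\tau$-invariant divisor. Indeed, after adding a large multiple of $P_++P_-$ its linear system has even dimension, and an antiholomorphic involution of an even-dimensional projective space has a fixed point. If the class is effective, the invariant divisor can be chosen effective, because its space of sections is then defined over $\RR$.

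\begin{definition}
A \textbf{label} consists of a parity for each split oval, and an orientation of the signed ovals taken up to simultaneous reversal.
\end{definition}

By Lemma~\ref{lem:odd} there are $2^{k-1}$ labels. Let $E$ be an invariant divisor whose class lies in $\PP$. Then $\pi_*E$ is the divisor of a real meromorphic differential $\omega$, unique up to a real factor. We attach a label to $E$ as follows.
\begin{enumerate}
\item On a unitary oval all zeros and poles of $\omega$ have even order, since $E$ has equal multiplicities at $Q$ and $\sigma Q=\tau Q$. We orient the oval so that $\omega\ge0$.
\item On every oval the divisor of $\omega$ has even degree. So the degrees of $E$ on the two lifts of a split oval have the same parity, and we assign this parity to the oval.
\item Let $q$ be a point of a twisted oval whose preimages are not in $E$. They cut the preimage of the oval into two arcs, on which the degrees of $E$ have the same parity $n(q)$. When $q$ crosses a point $q_0$, the parity $n(q)$ changes by the order of $\omega$ at $q_0$. So there is an orientation of the oval with $(-1)^{n(q)}\omega>0$ at all such $q$, and we choose it.
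\end{enumerate}
The label depends only on the class of $E$. Adding the divisor of a real function $f$ preserves the parities and multiplies $\omega$ by $f(Q)f(\sigma Q)$. This factor is $|f(Q)|^2$ over a unitary oval. Over a twisted oval its sign is $(-1)^{d}$, where $d$ is the degree of the divisor of $f$ on an arc from $Q$ to $\sigma Q$.

If $Q$ lies over a gap oval, adding $\sigma Q-Q$ to $E$ does not change $\omega$. It switches the parity or the orientation assigned to this oval and changes nothing else. We call this operation a \textbf{flip}.

\begin{lemma}\label{lem:labels}
The label is constant on each real torus, and this gives a bijection between real tori and labels.
\end{lemma}
\begin{proof}
We first show that every label occurs. Real functions with poles only at $p_\pm$ separate the points of $X(\RR)$, and real holomorphic differentials have no common zero. By the Stone--Weierstrass theorem, every orientation of $X(\RR)$ is therefore given by a real meromorphic differential with no zeros or poles on $X(\RR)$. Write its divisor as $G+\tau G$, lift $G$ to a divisor $\tilde G$ on $\Gamma$, and take $E=\tilde G+\tau\tilde G$. Flips then adjust the parities.

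If $F$ is an invariant divisor with class in $\Prym$, then $E$ and $E+2F$ have the same label, since $\omega$ is multiplied by the square of a real function. The identity component of $\Prym(\RR)$ is a divisible group. So the label is constant on each torus.

It remains to count the tori. The group of real points of an $h$-dimensional real abelian variety has the form $(\RR/\ZZ)^h\times(\ZZ/2)^n$, and $n=k-1$ for $J(X)$ \cite{GH}. The number $n$ is determined by the number of real $2$-torsion points. By (F1), $\pi^*$ maps the $2$-torsion of $J(X)$ bijectively onto that of $\Prym$, and it commutes with $\tau$. Hence there are $2^{k-1}$ real tori.
\end{proof}

\begin{lemma}\label{lem:meet}
Let $T$ be a real torus, and orient the signed ovals according to its label. Then $T$ meets $\Theta$ if and only if there is a real holomorphic differential $\omega\ne0$ on $X$ such that:
\begin{enumerate}
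\item $\omega\ge0$ everywhere on each unitary oval;
\item $\omega\ge0$ at some point of each twisted oval;
\item $\omega$ has a zero on each odd split oval.
\end{enumerate}
\end{lemma}
\begin{proof}
A point of $T\cap\Theta$ is represented by an effective invariant divisor. The corresponding differential, with the appropriate sign, has the three properties.

Conversely, let $\omega$ be given. Its zeros on unitary ovals have even order, so its divisor equals $\pi_*E$ for some effective invariant $E$. On unitary ovals, and on gap ovals without zeros of $\omega$, the label of $E$ agrees with that of $T$. On each remaining oval we can correct it by a flip at a point of $E$, which keeps $E$ effective. By Lemma~\ref{lem:labels} the resulting class lies in $T\cap\Theta$.
\end{proof}

\begin{definition}
If $X$ is dividing, the \textbf{principal torus} $T_0$ is the torus whose label is odd on all split ovals and gives the signed ovals a complex orientation.
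\end{definition}

\subsection{Differentials with prescribed signs}

Statements of the following kind are known, see \cite{Na99,Vi}. We include a short proof.

\begin{lemma}\label{lem:signs}
\begin{enumerate}
\item Orient all ovals of $X$. Unless $X$ is dividing and the orientation is complex, there is a real holomorphic differential that is strictly positive on $X(\RR)$.
\item Let $X$ be dividing, with ovals $C_1,\ldots,C_k$, $k\ge2$, oriented as $\partial R$. There are real holomorphic differentials $\varphi_j$ with $\varphi_j<0$ on $C_j$ and $\varphi_j>0$ on all other ovals. The only linear relation between them is $\sum_j\varphi_j=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Cut $X$ along all ovals. Let $v$ be the harmonic function equal to $1$ on the left banks and to $-1$ on the right banks. Then $v\circ\tau=-v$. By assumption each component of the cut surface has banks of both kinds, so $|v|<1$ in its interior. Near a point of an oval take a coordinate $s+it$ in which $\tau$ is conjugation and $s$ increases along the oval. By reflection $v-\sign t$ is harmonic, and $v_t<0$ at $t=0$ by the Hopf lemma. Thus $-2i\,\partial v$ is holomorphic on $X$ and equals $-v_t\,ds>0$ on the ovals.

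For the second part let $v_j$ be the harmonic function on $R$ equal to $1$ on $C_j$ and to $0$ on the other ovals. Put $\varphi_j=2i\,\partial v_j$ and extend it by reflection. The signs again follow from the Hopf lemma. A combination of the $v_j$ is constant only if all its coefficients are equal.
\end{proof}

\subsection{Totally real functions}

Let $X$ be dividing and orient $X(\RR)$ as $\partial R$. A non-constant real meromorphic function $f$ is \textbf{totally real} if $f^{-1}(\RR\cup\{\infty\})=X(\RR)$. The next lemma is a standard form of Abel's theorem for such functions, compare \cite{Ah,KS,MO}.

\begin{lemma}\label{lem:abel}
A non-empty finite set $S\subset X(\RR)$ is the set of poles of a totally real function if and only if there are positive tangent vectors $e_q$, $q\in S$, such that
\begin{equation}\label{eq:abel}
\sum_{q\in S}\omega(e_q)=0\quad\mbox{for all holomorphic differentials }\omega .
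\end{equation}
\end{lemma}
\begin{proof}
Use coordinates $w=s+it$ as above, centred at the points of $S$. Up to sign, a totally real function maps $R$ to the upper half-plane. Its principal parts are then $-c_q/w$ with $c_q>0$, and the residue theorem gives (\ref{eq:abel}) with $e_q=c_q\partial_s$.

Conversely, (\ref{eq:abel}) is the condition for the existence of a meromorphic function with these principal parts. Averaging with its conjugate, we may take it real. Its imaginary part has non-negative lower limit at every point of $\partial R$, so it is positive inside $R$.
\end{proof}

\section{Main results}

In this section $\Gamma$ is a real spectral curve and $X=\Gamma/\sigma$. When $X$ is dividing, its ovals carry a complex orientation.

\begin{theorem}\label{thm:1}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] There is a regular real torus.
\item[(ii)] The curve $X$ is dividing, and every real holomorphic differential $\omega\neq0$ that is non-negative on all unitary ovals is strictly negative on the whole of some gap oval.
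\item[(iii)] The curve $X$ is dividing, and every finite subset of $X(\RR)$ with at most one point on each gap oval consists of poles of one totally real function that has exactly one pole on each gap oval.
\end{enumerate}
If they hold, the principal torus $T_0$ is the only regular torus.
\end{theorem}

Theorem~\ref{thm:1} is proved in Section~\ref{sec:p1}. Conditions (ii) and (iii) involve only $X$ and the partition of its ovals into unitary and gap ovals. They do not depend on the branch points or on the covering.

\begin{example}
Let $X$ be a smooth plane quartic with two nested ovals, one unitary and one a gap oval. It is dividing, with $h=3$ and $\gamma=1$. Real holomorphic differentials correspond to real lines. A line that meets the inner oval crosses the outer one transversally at two points.

Suppose the outer oval is unitary. A differential $\omega\ne0$ that is non-negative on it has no zero on the inner oval, and is negative there by Stokes' theorem. So $T_0$ is regular. Suppose instead that the inner oval is unitary. A tangent line to it gives a differential that is non-negative on the inner oval and changes sign on the outer one. So no torus is regular. By Remark~\ref{rem:all}, the two cases can be realized by spectral curves of the same topological type.
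\end{example}

\begin{remark}
If $b=1$, the criterion says that $X$ has a totally real function of degree $1$ on the gap oval and of total degree at least $h+1$. This is a condition on the separating semigroup of \cite{KS}. It is necessary by (iii). Conversely, let $\omega\ge0$ on the unitary ovals and at a point $q$ of the gap oval. After a M\"obius transformation $q$ is a pole of the function. By (\ref{eq:abel}), $\omega$ vanishes at all the other poles, necessarily to even order. This gives at least $2h$ zeros, so $\omega=0$.
\end{remark}

The next theorem settles each topological type with dividing quotient.

\begin{theorem}\label{thm:2}
Let $X$ be dividing, with $a$ unitary ovals, $b$ gap ovals and a half of genus $\gamma$.
\begin{enumerate}
\item If $\gamma=0$ or $b=0$, then $T_0$ is regular.
\item If $\gamma>0$ and $a=0$, then no real torus is regular.
\item In every topological type with $\gamma,a,b>0$ there is a non-empty open set of curves with $T_0$ regular, and a non-empty open set of curves with no regular torus.
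\end{enumerate}
\end{theorem}

The first item consists of the known sufficient conditions. We now pass from tori to individual potentials.

\begin{theorem}\label{thm:3}
Fix $X$ and let $p_+$ move in a disc $V\subset X$ disjoint from $\tau V$, the covering being kept fixed outside $V\cup\tau V$. For $p_+$ outside a countable union of proper real analytic subsets of $V$, the following holds for every $Z\in\PP(\RR)$. The potential $u_Z$ is smooth and bounded from below if and only if the conditions of Theorem~\ref{thm:1} hold and $Z\in T_0$.
\end{theorem}

For non-negative operators no genericity is needed. The involution $\tau$ of $\Gamma$ has two ovals over each split oval and one over each twisted oval. Since $k\le h+1$, the curve $\Gamma$ is an $\mathtt M$-curve exactly when $X$ has $h$ split ovals, one twisted oval and no unitary oval.

\begin{theorem}\label{thm:4}
For any real spectral curve and any $Z\in\PP(\RR)$ the following conditions are equivalent.
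\begin{enumerate}
\item[(i)] The potential $u_Z$ is smooth and $H_Z\ge0$ on $C_c^\infty(\RR^2)$.
\item[(ii)] The potential $u_Z$ is smooth and bounded, and $H_Z\ge\varepsilon$ for some $\varepsilon>0$.
\item[(iii)] $(\Gamma,\tau)$ is an $\mathtt M$-curve, and the class $Z+P_++P_-$ contains a divisor consisting of one point on each of the $2h$ ovals that are not $\sigma$-invariant.
\end{enumerate}
\end{theorem}

Condition (iii) is the sufficient condition of Veselov and Novikov. The new statement is its necessity.

\section{Proof of Theorem~\ref{thm:1}}\label{sec:p1}

We first show that only the principal torus can be regular. Then we decide when it is regular, and finally we pass to the dual statement.

\begin{lemma}\label{lem:unique}
If $T$ is a regular torus, then $X$ is dividing and $T=T_0$.
\end{lemma}
\begin{proof}
Orient the signed ovals according to the label of $T$, and orient the even split ovals arbitrarily. Suppose that this partial orientation is not part of a complex orientation. Choose non-zero tangent vectors $e_1,\ldots,e_m$, one on each odd split oval. Lemma~\ref{lem:signs} applies to all $2^m$ completions of the orientation. It gives differentials that are positive on the signed ovals and whose vectors $(\omega(e_1),\ldots,\omega(e_m))$ meet every open orthant of $\RR^m$. No linear functional is positive on all these vectors, so their convex hull contains $0$. The corresponding convex combination is positive on the signed ovals and has a zero on each odd split oval. By Lemma~\ref{lem:meet}, this contradicts the regularity of $T$.

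Hence $X$ is dividing and the partial orientation is complex, however we orient the even split ovals. A complex orientation is determined by its restriction to one signed oval. So there are no even split ovals, and $T=T_0$.
\end{proof}

From now on $X$ is dividing. Call a real holomorphic differential $\omega\ne0$ an \textbf{obstruction} if it is non-negative on all unitary ovals and at some point of each gap oval. Condition (ii) says that there are no obstructions.

\begin{lemma}\label{lem:obstruction}
The torus $T_0$ meets $\Theta$ if and only if there is an obstruction.
\end{lemma}
\begin{proof}
If $T_0$ meets $\Theta$, the differential given by Lemma~\ref{lem:meet} is an obstruction.

Conversely, let $\omega$ be an obstruction and let $C_1,\ldots,C_m$ be the split ovals. If $m=0$, Lemma~\ref{lem:meet} applies directly. Otherwise we modify $\omega$ so that it has a zero on each $C_j$. For $t\in\RR_{\ge0}^m$ put $\omega_t=\omega+\sum_{j\le m}t_j\varphi_j$, and let
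\[
\mathcal K=\{t\in\RR^m_{\ge0}:\ \omega_t\le0\mbox{ at some point of }C_j\mbox{ for each }j\le m\}.
\]
This set is closed. Since $m<k$, the differential $\sum_{j\le m}\varphi_j=-\sum_{j>m}\varphi_j$ is negative on $C_1,\ldots,C_m$. So $\mathcal K$ contains $(N,\ldots,N)$ for large $N$. Choose $t\in\mathcal K$ with minimal $\sum t_j$.

Suppose that $\omega_t<0$ on all of $C_j$ for some $j\le m$. Then $t_j>0$, because otherwise $\omega_t\ge\omega$ on $C_j$. A small decrease of $t_j$ keeps $\omega_t$ negative on $C_j$ and decreases it on the other ovals. This contradicts minimality. Hence $\omega_t$ has a zero on each split oval.

On the signed ovals $\omega_t\ge\omega$, with strict inequality if $t\ne0$. As $\omega\geq 0$ at some point of a signed oval, $\omega_t\ne0$. Thus $\omega_t$ satisfies the conditions of Lemma~\ref{lem:meet}.
\end{proof}

These two lemmas prove the equivalence of (i) and (ii) and the last statement of the theorem.

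Assume (ii), and let $S$ be a set as in (iii). Enlarging it, we may assume that $S$ is non-empty and has exactly one point on each gap oval. Consider the functionals $\omega\mapsto\omega(e)$ on real holomorphic differentials, where $e$ is a positive tangent vector at a point of $S$ or of a unitary oval. By (ii), no $\omega\ne0$ is non-negative on all of them. So the convex cone they generate is the whole dual space. Choose positive vectors $e_q$, $q\in S$, and write $-\sum_{q\in S}\omega(e_q)$ as an element of this cone. We obtain a relation (\ref{eq:abel}) on a set formed by $S$ and finitely many points of unitary ovals. Lemma~\ref{lem:abel} gives (iii).

Assume (iii), and let $\omega$ be an obstruction. Its integral over $\partial R$ vanishes, so $\omega>0$ at some real point $q_0$. Let $S$ consist of $q_0$ and of one point with $\omega\ge0$ on each gap oval not containing $q_0$. Then $\omega\ge0$ at all poles of the function provided by (iii), and $\omega>0$ at the pole $q_0$. This contradicts (\ref{eq:abel}). \qed

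\section{Proof of Theorem~\ref{thm:2}}

If $b=0$, an obstruction would be non-negative on $\partial R$ with zero integral, hence zero. If $\gamma=0$, then $k=h+1$ and the $\varphi_j$ span the real holomorphic differentials. Every $\omega\ne0$ can then be written as $-\sum t_j\varphi_j$ with all $t_j\ge0$ and some $t_{j_0}=0$. It is strictly negative on $C_{j_0}$, so it is not an obstruction. This proves the first item.

If $\gamma>0$, then $k<h$, and some real holomorphic $\omega\ne0$ vanishes at a chosen point of each oval. For $a=0$ this is an obstruction. This proves the second item.

Let $\gamma,a,b>0$. By Remark~\ref{rem:all} it is enough to construct suitable surfaces $R$.

\medskip
\textbf{A surface with an obstruction.} Take a closed surface of genus $\gamma$ with a holomorphic differential $\omega\ne0$, and regard it as a flat surface. Cut it along $b$ disjoint horizontal segments. This creates $b$ boundary circles, which we declare to be the gap ovals. On each of them $\omega$ is real, positive on one bank and negative on the other.

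Choose $a$ disjoint closed intervals inside the positive banks. For each interval take a flat horizontal cylinder whose circumference is the length of the interval. Identify the two ends of the interval, and glue the upper boundary of the cylinder to it by a translation. Each such step adds one boundary circle and preserves the genus. The differential extends over the cylinder and is positive on the new circle. At the identified point the boundary angle is $3\pi$, so $\omega$ has a double zero there. We declare the $a$ new circles unitary.

By reflection, $\omega$ is a real holomorphic differential on the double. It is strictly positive on the unitary ovals and at some point of each gap oval. These inequalities persist on nearby curves.

\medskip
\textbf{A surface without obstructions.} Let $R_0$ be a surface of genus $\gamma$ with $a$ boundary circles, all unitary. Choose $b$ disjoint coordinate discs $\{|w_j|\le2\}$ in its interior. Put $R_\varepsilon=R_0\setminus\bigcup_j\{|w_j|<\varepsilon\}$, and let the new circles be the gap ovals. Suppose that there are obstructions $\omega_\varepsilon$ for a sequence $\varepsilon\to0$. Normalize them to have supremum $1$ on $R_1$ in a fixed metric. In each annulus $\varepsilon\le|w|\le2$ write
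\[
\omega_\varepsilon=\sum_{n\in\ZZ}c_nw^n\,\frac{dw}{iw}.
\]
Then $|c_n|\le C2^{-n}$ for $n\ge0$, with $C$ independent of $\varepsilon$. Reality on $|w|=\varepsilon$ gives $c_{-n}=\varepsilon^{2n}\bar c_n$. On this circle, therefore, $\omega_\varepsilon=(c_0+O(\varepsilon))\,d\arg w$.

Since $\omega_\varepsilon$ is non-negative somewhere on each gap oval, its integral over that oval is at least $-O(\varepsilon)$. Its integrals over the unitary ovals are non-negative, and the sum of all the integrals is zero. Hence $c_0=O(\varepsilon)$ in every annulus.

The differentials are thus uniformly bounded on $R_{1/2}$, and they extend by reflection across $\partial R_0$. A subsequence converges uniformly on $R_1$. The limit is non-zero and has no terms with $n\le0$, so it is holomorphic on $R_0$. It is non-negative on $\partial R_0$, which contradicts Stokes' theorem.

So $R_\varepsilon$ has no obstruction for small $\varepsilon$. Regularity of a torus is an open condition, because the torus is compact and $\Theta$ is closed. \qed

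\section{Proof of Theorem~\ref{thm:3}}

We need the quadratic form of $H_Z$ also when $u_Z$ is singular. For $Z\in\PP(\RR)$ and real $\chi\in C_c^\infty(\RR^2)$ put
\[
Q_Z(\chi)=\int\Big(|\nabla\chi|^2+(\mathrm{Re}\,c)\,\chi^2-2\log|\theta(Z_z)|\,\Delta(\chi^2)\Big)\,dx\,dy,\qquad
\mu(Z)=\inf_{\|\chi\|_{2}=1}Q_Z(\chi).
\]
If $u_Z$ is smooth, then $Q_Z(\chi)=(H_Z\chi,\chi)$ by Lemma~\ref{lem:smooth}. Let $Y(Z)$ be the closure of the orbit $\{Z_z\}$.

\begin{lemma}\label{lem:mu}
For each $C\in\RR$ the set $\{\mu\ge C\}$ is closed in $\PP(\RR)$. If $\mu(Z)>-\infty$, then $Y(Z)\cap\Theta=\emptyset$.
\end{lemma}
\begin{proof}
We use the following remark. If entire functions $F_n$ of $(x,y)\in\CC^2$ converge locally uniformly to $F\not\equiv0$, then $\log|F_n|\to\log|F|$ in $L^1_{\rm loc}(\RR^2)$. Indeed, apply the Weierstrass preparation theorem after a real linear change of coordinates. Locally $F_n$ is a monic polynomial in $x$ of fixed degree, times a function bounded above and away from zero uniformly in $n$. So $\log|F_n|$ is bounded in $L^2_{\rm loc}$, and it converges almost everywhere.

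It follows that $Q_Z(\chi)$ is continuous in $Z$, which proves the first statement. Since $\mu$ is constant on orbits, $\mu\ge\mu(Z)$ on $Y(Z)$. It remains to show that $\mu=-\infty$ on $\Theta\cap\PP(\RR)$.

Let $\theta(Z_z)$ vanish at $z=0$ to order $N\ge1$, with lowest homogeneous part $F$. Let $\chi$ be radial and put $\chi_r(z)=\chi(z/r)$. Applying the remark to $r^{-N}\theta(Z_{rz})$ and using $\int\Delta(\chi^2)=0$, we get
\[
\lim_{r\to0}Q_Z(\chi_r)=\int|\nabla\chi|^2-2\int\log|F|\,\Delta(\chi^2)=\int|\nabla\chi|^2-4\pi N\chi(0)^2 .
\]
The last equality holds because $\log|F|-N\log|z|$ depends only on $\arg z$. The limit is negative for a suitable cutoff $\chi$ from (\ref{eq:cutoff}). As $\|\chi_r\|_2\to0$, we obtain $\mu(Z)=-\infty$.
\end{proof}

If the orbits $\{Z_z\}$ are dense in the real tori, the conclusion of Theorem~\ref{thm:3} follows from Lemma~\ref{lem:mu} and Theorem~\ref{thm:1}. We show that they are dense for generic $p=p_+$.

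Let $\Lambda\subset H_1(\Gamma,\ZZ)$ be the lattice of classes that are odd under $\sigma$ and invariant under $\tau$. It is the period lattice of the real tori. It does not depend on $p$, because all cycles can be chosen away from $\pi^{-1}(V\cup\tau V)$. For each non-zero homomorphism $\nu:\Lambda\to\ZZ$ there is a unique $\sigma$-odd holomorphic differential $\xi_{\nu,p}$ with these periods. It depends real analytically on $p$. By Kronecker's theorem the orbits are dense unless some $\xi_{\nu,p}$ annihilates $U_+$ and $U_-$, that is, vanishes at $P_+$ and $P_-$.

Suppose that this happens for one $\nu$ and all $p$ in an open disc. In a coordinate $w$ on $V$ we then have
\[
\xi_{\nu,p}=\sqrt{w-p}\;g(w,p)\,dw
\]
with $g$ holomorphic in $w$, and similarly on $\tau V$. Differentiate in any real direction of $p$, keeping the point of $X$ fixed. Since $dw/\sqrt{w-p}$ is holomorphic on $\Gamma$, the derivative is a $\sigma$-odd holomorphic differential. Its periods on $\Lambda$ vanish, so it is zero. Hence the quadratic differential $\xi_{\nu,p}^2$ on $X$ does not depend on $p$. It vanishes at every $p$ of the disc, so it is zero, a contradiction. Thus each $\nu$ excludes only a proper real analytic subset of $V$. \qed

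\section{Proof of Theorem~\ref{thm:4}}

The plan is as follows. We show that $\mu$ never vanishes, so that positivity spreads from one potential to its whole torus. Theorem~\ref{thm:2} then leaves only $\mathtt M$-curves $X$ without unitary ovals. We distinguish these by deforming them to curves of operators with separated variables.

Let $\mathcal B(Z)$ be the space of bounded complex solutions of $H_Zf=0$.

\begin{lemma}\label{lem:bounded}
Let $Z\in\PP(\RR)$ and $Y(Z)\cap\Theta=\emptyset$. Then $\dim\mathcal B(Z)\ne1$. If $X$ has a unitary oval, then $\mathcal B(Z)\ne0$.
\end{lemma}
\begin{proof}
We omit the index $Z$. For $P\ne P_\pm$ the solution $\Psi(\cdot,P)$ is non-zero by (F3). By (\ref{eq:Psi}) and the quasi-periodicity of $\theta$,
\[
|\Psi(z,P)|=e^{\beta_P(z)}F_P(Z_z),
\]
where $F_P$ is continuous on $Y(Z)$, the function $\beta_P$ is real linear, and $\beta_{\sigma P}=-\beta_P$. Along every ray in the $z$-plane, $Z_z$ returns arbitrarily close to its initial position at arbitrarily large distances. Hence $\Psi(\cdot,P)$ is bounded if and only if $\beta_P=0$, and in that case $\Psi(\cdot,\sigma P)$ is bounded too. For a generic point $P$ over a unitary oval, $|\psi(z,P)|^2=\psi(z,P)\psi(z,\sigma P)$ is bounded. This proves the second statement.

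For the first one we use the ring of operators that commute modulo $H$, introduced in \cite{DKN,Kr77}. Call a differential operator \textbf{reduced} if it involves only $1$, $\partial_z^j$ and $\partial_{\bar z}^j$. Every operator is a reduced operator plus a left multiple of $H=-4\partial_z\partial_{\bar z}+u$.

Let $\mathcal O$ be the ring of regular functions on the affine curve $\Gamma\setminus\{P_\pm\}$. Let $\mathcal M$ be the invertible $\mathcal O$-module of meromorphic functions on $\Gamma$ whose poles outside $P_\pm$ are bounded by $\mathcal D$. By (\ref{eq:exp}), $\partial_z^j\psi(0,\cdot)$ has a pole of order exactly $j$ at $P_+$ and none at $P_-$, and symmetrically for $\partial_{\bar z}^j\psi(0,\cdot)$. Since $h^0(\mathcal D)=1$, the functions
\begin{equation}\label{eq:basis}
\psi(0,\cdot),\qquad \partial_z^j\psi(0,\cdot),\qquad \partial_{\bar z}^j\psi(0,\cdot),\qquad j\ge1,
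\end{equation}
form a basis of $\mathcal M$. The same applies at any point $z_0$, because $\psi_Z(z_0+z,P)=\psi_Z(z_0,P)\,\psi_{Z_{z_0}}(z,P)$. This has two consequences.
\begin{enumerate}
\item An operator that annihilates $\psi(\cdot,P)$ for all $P$ is a left multiple of $H$.
\item For each $g\in\mathcal O$ there is a unique reduced operator $L_g$ with $L_g\psi=g(P)\psi$. Its coefficients are smooth functions of $Z_z\notin\Theta$, so they are bounded.
\end{enumerate}
By the first item, $HL_g$ and $L_gL_{g'}-L_{gg'}$ are left multiples of $H$. So the ring $\mathcal O$ acts on the solutions of $Hf=0$. It preserves $\mathcal B(Z)$, since bounded solutions have bounded derivatives by elliptic estimates.

A solution $f$ defines a linear functional $\ell_f$ on $\mathcal M$ by
\[
\ell_f\big((N\psi)(0,\cdot)\big)=(Nf)(0)\quad\mbox{for all differential operators }N .
\]
It is well defined because (\ref{eq:basis}) is a basis, and it determines $f$ because $f$ is real analytic. If $L_gf=g(P)f$ for all $g$, then $\ell_f(gm)=g(P)\ell_f(m)$ for $m\in\mathcal M$. So $\ell_f$ factors through the fibre of $\mathcal M$ at $P$, which is one-dimensional. Hence such an $f$ is a multiple of $\Psi(\cdot,P)$.

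Now suppose that $\dim\mathcal B(Z)=1$. Then $\mathcal O$ acts on $\mathcal B(Z)$ by a character, which is evaluation at some point $P\ne P_\pm$. So $\Psi(\cdot,P)$ is bounded, and hence so is $\Psi(\cdot,\sigma P)$. These two solutions have different eigenvalues, because $\sigma P\ne P$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:strict}
If $\mu(Z)\ge0$, then $\mu(Z)>0$ and $X$ has no unitary ovals.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:mu}, $Y(Z)$ misses $\Theta$ and $\mu\ge0$ on $Y(Z)$. For $Z'\in Y(Z)$ we have $\dim\mathcal B(Z')\le1$ by Lemma~\ref{lem:liouville} in the Appendix. So Lemma~\ref{lem:bounded} shows that $\mathcal B(Z')=0$ and that there are no unitary ovals.

Suppose that $\mu(Z)=0$. For $\varepsilon>0$ the operator $H_Z+\varepsilon|z|$ has a positive ground state $f_\varepsilon$ that tends to zero at infinity. Its eigenvalue $\mu_\varepsilon$ tends to $0$ with $\varepsilon$. Normalize $f_\varepsilon$ so that its maximum equals $1$, and let it be attained at $z_\varepsilon$. There $\Delta f_\varepsilon\le0$, so $\varepsilon|z_\varepsilon|\le\mu_\varepsilon+\sup|u_Z|$.

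Along a subsequence, $Z_{z_\varepsilon}\to Z'\in Y(Z)$ and $\varepsilon|z_\varepsilon|\to\delta\ge0$. By elliptic estimates we may also assume that $f_\varepsilon(z_\varepsilon+\cdot)$ converges locally uniformly. The limit $f$ satisfies
\[
(H_{Z'}+\delta)f=0,\qquad 0\le f\le1,\qquad f(0)=1 .
\]
For the cutoffs (\ref{eq:cutoff}) we get $0\le Q_{Z'}(\chi_nf)=\int|\nabla\chi_n|^2f^2-\delta\int\chi_n^2f^2$. Hence $\delta=0$ and $f\in\mathcal B(Z')$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:spread}
If $\mu(Z)\ge0$, then $X$ is an $\mathtt M$-curve without unitary ovals, $Z\in T_0$, and $\mu>0$ on $T_0$.
\end{lemma}
\begin{proof}
Let $T$ be the torus containing $Z$. The set $\{\mu\ge0\}\cap T$ is closed. If $Z'$ belongs to it, then $\mu(Z')>0$ and $Y(Z')$ is at a positive distance from $\Theta$. For $Z''\in T$ near $Z'$ the difference $u_{Z''}-u_{Z'}$ is then uniformly small on the plane, so $\mu(Z'')>0$. Hence the set is also open, and $\mu>0$ on $T$. By Lemma~\ref{lem:mu} the torus $T$ is regular. So $X$ is dividing and $T=T_0$ by Theorem~\ref{thm:1}. Since $a=0$, Theorem~\ref{thm:2} gives $\gamma=0$.
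\end{proof}

\begin{lemma}\label{lem:twisted}
Let $X$ be an $\mathtt M$-curve with no unitary ovals and $r$ twisted ovals. Then $\mu>0$ on $T_0$ if and only if $r=1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:odd} the number $r$ is odd. The spectral curve is determined by the planar surface $R$, the branch point in $R$, and the set of twisted boundary circles. By Koebe's theorem we may take $R$ to be the complement of $h+1$ disjoint round discs in the sphere. So the data with given $h$ and $r$, including the local parameters, form a connected family. Each member has exactly one regular torus $T_0$, and this torus varies continuously.

The function $\mu$ is continuous on each $T_0$. Put $m=\min_{T_0}\mu$. Let $m_\rho$ be the minimum over $Z\in T_0$ of the first Dirichlet eigenvalue of $H_Z$ in the disc $|z|<\rho$. It depends continuously on the data. By Lemma~\ref{lem:local} in the Appendix, $m\le m_\rho\le m+C/\rho^2$ with an absolute constant $C$. So $m$ is continuous on the family. It never vanishes, by Lemma~\ref{lem:strict}. It is therefore enough to find its sign for one member of the family.

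Choose $h+2$ disjoint closed intervals of the $\lambda$-axis, the first unbounded to the left and the last unbounded to the right. Distribute them between two sets $S_1$ and $S_2$, putting the first in $S_2$ and the last in $S_1$. Do this so that exactly $r$ of the $h+1$ complementary intervals have one end in each set. Let $\alpha_i$ and $\alpha_j'$ be the endpoints of the intervals of $S_1$ and $S_2$. Consider the hyperelliptic curves
\[
\Gamma_1:\ y_1^2=-\prod_i(\lambda-\alpha_i),\qquad \Gamma_2:\ y_2^2=\prod_j(\lambda-\alpha'_j),
\]
whose genera add up to $h$. Let $\Gamma$ be the smooth model of their fibre product over $\lambda$. Let $\sigma$ change the signs of both $y_1$ and $y_2$, and let $\tau$ be complex conjugation.

The fixed points of $\sigma$ are the two points $P_\pm$ over $\lambda=\infty$, and $\tau$ exchanges them. The quotient $X$, with coordinates $(\lambda,y_1y_2)$, has genus $h$. It has one oval over each complementary interval. There $y_1$ and $y_2$ are both real, so all these are gap ovals. Such an oval is split if one of $y_1,y_2$ has no zero on it, and twisted otherwise. So exactly $r$ ovals are twisted.

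We now use one-dimensional finite-gap theory \cite{DMN}. Let $\mathcal D_i$ be a divisor on $\Gamma_i$ with one point over the closure of each bounded gap of $S_i$. The classes of such divisors fill a real component of the Picard variety of $\Gamma_i$. They define smooth real bounded potentials $v_1(x)$, $v_2(y)$ and Baker--Akhiezer functions $\psi_1$, $\psi_2$ with
\[
(-\partial_x^2+v_1)\psi_1=\lambda\psi_1,\qquad(-\partial_y^2+v_2)\psi_2=-\lambda\psi_2 .
\]
The spectra of the two operators are $S_1$ and $-S_2$. The product $\psi_1\psi_2$ has the expansions (\ref{eq:exp}) with $\zeta_\pm=\sqrt{-\lambda}$. Its poles are bounded by the sum $\mathcal D$ of the pull-backs of $\mathcal D_1$ and $\mathcal D_2$. The divisor $\pi_*\mathcal D$ consists of $h$ fibres of $\lambda$, so it is equivalent to $K_X+p_++p_-$. Thus $Z=[\mathcal D-P_+-P_-]$ lies in $\PP(\RR)$.

The $\sigma$-odd holomorphic differentials on $\Gamma$ form the direct sum of the pull-backs from $\Gamma_1$ and $\Gamma_2$. So $J(\Gamma_1)\times J(\Gamma_2)\to\Prym$ is an isogeny, and the classes $Z$ fill a real torus $T$. For $Z\in T\setminus\Theta$, the uniqueness in (F2) gives $u_Z=v_1(x)+v_2(y)$. By Lemma~\ref{lem:smooth} the orbit of such a $Z$ misses $\Theta$. By (F3) every orbit in $T$ contains such a point. Hence $T$ is regular, and $T=T_0$. On this torus
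\[
\mu=\min S_1-\max S_2 .
\]
This number is positive exactly when $S_2$ lies to the left of $S_1$, that is, when $r=1$.
\end{proof}

We can now finish the proof. When $X$ has $h$ split ovals and one twisted oval, a label is determined by its parities. An effective invariant divisor of degree $2h$ is odd on all $2h$ lifts of the split ovals exactly when it has one point on each of them. So condition (iii) says that $X$ is an $\mathtt M$-curve with $a=0$ and $r=1$, and that $Z\in T_0$.

By Lemmas~\ref{lem:spread} and~\ref{lem:twisted}, (i) implies (iii). By Theorem~\ref{thm:2} and Lemma~\ref{lem:twisted}, (iii) implies (ii). Clearly (ii) implies (i). \qed

\begin{appendices}

\section{Non-negative Schr\"odinger operators in the plane}

We recall two standard facts about $H=-\Delta+u$ with $u$ smooth, real and bounded. Let $Q$ be its quadratic form. In the plane there are radial functions $\chi_n\in C_c^\infty$ such that
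\begin{equation}\label{eq:cutoff}
0\le\chi_n\le1,\qquad \chi_n=1\ \mbox{ for }|z|\le n,\qquad\int|\nabla\chi_n|^2\to0 .
\end{equation}
One obtains them by interpolating linearly in $\log|z|$ between $|z|=n$ and $|z|=n^2$ and smoothing. The first lemma is the two-dimensional Liouville property, see for instance \cite{BCN}.

\begin{lemma}\label{lem:liouville}
If $Q\ge0$, the space of bounded solutions of $Hf=0$ has dimension at most one.
\end{lemma}
\begin{proof}
Let $f$ be a bounded real solution. Then $Q(\chi_n|f|)=Q(\chi_nf)=\int|\nabla\chi_n|^2f^2\to0$. By the Cauchy--Schwarz inequality for $Q$, we get $Q(|f|,\eta)=\lim Q(\chi_n|f|,\eta)=0$ for all test functions $\eta$. So $|f|$ is a weak solution. By Harnack's inequality, either $f\equiv0$ or $f$ has no zeros. Two independent real solutions would have a non-trivial combination vanishing at a point.
\end{proof}

\begin{lemma}\label{lem:local}
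If the first Dirichlet eigenvalue of $H$ in every disc of radius $\rho$ is at least $\lambda$, then $H\ge\lambda-C/\rho^2$, where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
Fix a real test function $\eta$ supported in the unit disc with $\|\eta\|_2=1$. Put $\eta_w(z)=\rho^{-1}\eta((z-w)/\rho)$. For every real test function $\chi$,
\[
\lambda\|\chi\|_2^2\le\int Q(\eta_w\chi)\,d^2w=Q(\chi)+\rho^{-2}\|\nabla\eta\|_2^2\,\|\chi\|_2^2 .\qedhere
\]
\end{proof}

\end{appendices}

\end{document}
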